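\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=25mm,right=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\bB}{\mathbf B}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\Trop}{\mathrm{Trop}}
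\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}

\title{Limit Motives of Projective Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the limit motive of a generic degeneration of projective or toric hypersurfaces. It is built from Fermat curves, Kummer motives and extensions of Tate motives attached to Dirichlet $L$-values, and we determine which of these occur in each dimension. This sharpens a theorem of Asakura and Matsubara-Heo on limiting periods and lifts it to motives. We also prove its $p$-adic counterpart.
\end{abstract}

\section{Introduction}

The cohomology of a degenerating family of varieties carries a limiting mixed Hodge structure (limiting MHS), constructed by Schmid \cite{Sch} and Steenbrink \cite{Ste}. For an algebraic family it is the Hodge realization of a Nori motive, the \emph{limit motive}, by the work of Ayoub \cite{Ay} and Ivorra--Morel \cite{IM}. This motive governs both the periods of the limiting MHS and the Galois action on the $\ell$-adic limit. To pass in the other direction, from the periods to the motive, one would need Grothendieck's period conjecture. Our aim is to compute the motive itself for generic degenerations of hypersurfaces.

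Most earlier work concerns complex periods. In mirror symmetry they are expressed through Gamma classes; see \cite{Ir,AGIS,Han} and, for unimodular triangulations beyond the Calabi--Yau case, \cite{Y1,Y2}. The closest result is that of Asakura and Matsubara-Heo \cite{AM}, recalled below. On the $p$-adic side, Candelas, de la Ossa and van Straten \cite{COS} predicted that limiting Frobenius matrices involve $p$-adic zeta values. Such matrices have been computed for hypergeometric families \cite{Sh,Ke,AH}, for the simplicial and hyperoctahedral families \cite{BV}, and for the quantum connections of toric Fano manifolds and Grassmannians \cite{BPS}.

To state the results, let $n\ge2$ and let
\[
F=\sum_{j=1}^m z_jx^{a_j}
\]
be a form of degree $d$ in $x_1,\dots,x_n$. We assume that the exponents $A=(a_1,\dots,a_m)$ are distinct and span $\Q^n$, and that the discriminant $\Disc_A(z)$ of $F$ is not identically zero. Let $f_j=c_jt^{w_j}+\cdots$, with $c_j\neq0$, be convergent Laurent series over a field $K\subset\C$. The substitution $z=f(t)$ gives a family $X_f$ of hypersurfaces in $\PP^{n-1}$. Its \emph{limiting periods} are the entries of the matrix comparing the de Rham and Betti structures of the limiting MHS on $H^{n-2}$.

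Let $\Sk(A)$ be the union of the non-maximal cones of the secondary fan. If $w\notin\Sk(A)$, then by \cite[Theorem 1.1]{AM} the limiting periods lie in the $\overline K$-algebra generated by $(2\pi i)^{\pm1}$, $\log\overline K^\times$, the values $\Gamma(j/N_A)^{\pm1}$, and the values $L(k,\chi)$ for all $k\ge2$ and all $\chi$ of conductor dividing $N_A$. Here $N_A$ is the common denominator of the inverses of all invertible matrices whose columns are exponents of $F$ or of $x_1^d,\dots,x_n^d$.

We use a weaker hypothesis and a smaller level. Let $\Trop(\Disc_A)$ be the set of $w$ for which at least two monomials of $\Disc_A$ have minimal $w$-weight. It is contained in $\Sk(A)$ and can be strictly smaller (\S\ref{ss:proj}). Put $M=\{u\in\Z^n: d\mid u_1+\dots+u_n\}$. For a regular triangulation $T$ of $A$, let $N_T$ be the least positive integer that kills $M/\sum_{j\in\sigma}\Z a_j$ for every maximal simplex $\sigma$ of $T$. It divides $N_A$, and it equals $1$ if $T$ is unimodular.

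Let $\Kum(c)$ be the Kummer motive, with period $\log c$. In \S\ref{ss:beta} we construct an extension $\bZ_k(a)$ of the unit motive by its $k$-th Tate twist. It corresponds to the Hurwitz zeta value $\zeta(k,a)$ and does not depend on the family.

\begin{theorem}\label{thm:intro}
Suppose $w\notin\Trop(\Disc_A)$. Let $T$ be any regular triangulation whose closed secondary cone contains $w$. Put $N=N_T$ and $E=\Q(\mu_N)$, and enlarge $K$ to contain $\mu_{2N}$ and the $c_j^{1/N}$.
\begin{enumerate}
\item[\rm(1)] The limit motive of $H^{n-2}(X_f)$, with coefficients in $E$, lies in the Tannakian category generated by $E(1)$, the $H^1$ of the Fermat curve of degree $N$, the motives $\Kum(c_j)$, and
\[
\bZ_k(a),\qquad 1\le k\le n-2,\quad a\in\tfrac1N\Z/\Z.
\]
The subgroup of the motivic Galois group that fixes $\Q(1)$ acts on it through a commutative group.
\item[\rm(2)] The limiting periods lie in the $\overline K$-algebra generated by
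\[
(2\pi i)^{\pm1},\quad \log c_j,\quad \log(1-\eta),\quad \mathrm B(a,b),\quad L(k,\chi).
\]
Here $\eta\in\mu_N\setminus\{1\}$, $\mathrm B$ is the Beta function, $a,b\in\frac1N\Z_{>0}$, $2\le k\le n-2$, and $\chi$ has conductor dividing $N$.
\end{enumerate}
\end{theorem}

Part (2) contains the theorem of \cite{AM} quoted above. Part (1) implies, for a number field $K$ and any prime $\ell$, that the Galois action on the $\ell$-adic limit becomes abelian over $K(\mu_{\ell^\infty})$. Both parts come from an explicit isomorphism of motives (Theorem \ref{thm:main}), valid for hypersurfaces in any torus. The lists of generators are optimal in the following sense.

\begin{theorem}\label{thm:sharp}
Fix $n\ge3$ and $K=\overline\Q$, and let $d$, $A$ and $f$ vary subject to $w\notin\Trop(\Disc_A)$. The field generated over $\overline\Q(\pi)$ by the limiting periods is exactly
\[
\overline\Q\bigl(\pi,\ \log\overline\Q^\times,\ \mathrm B(a,b),\ L(k,\chi)\ :\ a,b\in\Q_{>0},\ 2\le k\le n-2,\ \chi\text{ arbitrary}\bigr).
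\]
With coefficients in $\overline\Q$, the limit motives and $\Q(1)$ generate the same Tannakian category as $\Q(1)$, all Fermat curves, all Kummer motives and all $\bZ_k(a)$ with $k\le n-2$.
\end{theorem}

Our third result, Theorem \ref{thm:padic}, computes the limiting Frobenius for $w\notin\Sk(A)$ at every prime $p\nmid N_T$. Its entries are expressed by $p$-adic logarithms, Morita's Gamma function and $p$-adic Dirichlet $L$-values.

Some hypothesis on $w$ is necessary: for $w=0$, a constant cubic curve without complex multiplication violates (1). We do not classify the points of $\Trop(\Disc_A)$ at which the conclusion persists.

The proof in \cite{AM} continues Gamma series across the walls of the secondary fan. Ours stays in one cone. By Cauchy's formula, a coefficient in the expansion of a period is an integral over a cycle in the total space of the family over all $z$. In the coordinates $y_j=z_jx^{a_j}$, this space is the product of a torus and the hyperplane $\sum y_j=1$. The coefficient is therefore a Taylor coefficient of a Beta integral. Each step of this argument is a morphism of motives. Related uses of the Mellin transform appear in Terasoma \cite{Tera} and Bloch--Vlasenko \cite{BlV}. Our treatment of the Beta motive is modelled on the $\ell$-adic theory of Ihara \cite{Ih} and Anderson \cite{An}; for the motivic expansion at the origin see Brown--Dupont \cite{BD}.

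In \S\ref{s:gkz} we describe the de Rham limit, and in \S\ref{s:periods} its Betti structure. In \S\ref{s:motives} we compute the limit motive and prove Theorem \ref{thm:intro}. Three examples in \S\ref{s:examples} give Theorem \ref{thm:sharp}. The $p$-adic theorem is proved in \S\ref{s:padic}, which depends only on \S\ref{s:gkz}.

\section{GKZ systems}\label{s:gkz}

Put $S=\Gm^m$ and $\theta_j=z_j\partial/\partial z_j$. For a vector $v$ we write $|v|=\sum v_j$, $z^v=\prod z_j^{v_j}$, $\Gamma(v)=\prod\Gamma(v_j)$ and $(v)_\mu=\Gamma(v+\mu)/\Gamma(v)$. The vector of fractional parts is $\{v\}$, and $\one_\tau$ is the indicator vector of $\tau\subset\{1,\dots,m\}$. The \emph{weight} of $z^v$ is $w\cdot v$. We assume $w\neq0$, since replacing $f$ by $tf$ does not change the families considered.

\subsection{Limits along a cone}\label{ss:cone}

Let $D\in\Q[z]$ have exactly one monomial of minimal weight, and put $S^\circ=S\setminus\{D=0\}$. Let $\cV$ be a variation of mixed Hodge structure of geometric origin on $S^\circ$, defined over $\Q$. Its connection is regular, with quasi-unipotent local monodromy.

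Choose linearly independent integral vectors $w^{(1)},\dots,w^{(m)}$, close in direction to $w$, which span a cone $\kappa$ with $w$ in its interior. Put $z_j=\prod_iq_i^{w^{(i)}_j}$. Then $D$ is a monomial in $q$ times a polynomial that does not vanish at $q=0$. So the image $S_\kappa$ of a small punctured polydisc in $q$ lies in $S^\circ(\C)$. It is the product of $(S^1)^m$ and a convex set.

After multiplying the $w^{(i)}$ by an integer, the pull-back of $\cV$ has unipotent monodromy. Let $V$ be the fibre of its canonical extension at $q=0$. This is a $\Q$-vector space with commuting nilpotent operators $s_j=-\mathrm{Res}\,\nabla_{\theta_j}$. Near $q=0$ the canonical extension has a unique trivialization by $V$ which is the identity at $0$ and in which
\[
\nabla_{\theta_j}=\theta_j-s_j .
\]
It is compatible with subconnections. An algebraic section of $\cV$ thus has an expansion $\sum_{v\in\Q^m}z^v\xi_v$ with $\xi_v\in V$. This is a Laurent series in $q$, so its weights are bounded below. The horizontal sections are the $z^s\xi$ with $\xi\in V_\C$. Let $V_B\subset V_\C$ consist of those $\xi$ for which $z^s\xi$ is a rational Betti class.

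\begin{lemma}\label{lem:limit}
The limit of $f^*\cV$ has de Rham structure $V\otimes\overline K$ over $\overline K$ and Betti structure $c^sV_B$. These do not change when $w$ moves in the interior of $\kappa$. The limiting MHS along $f$ equals that along $(c_jt^{w_j})_j$.
\end{lemma}

\begin{proof}
The limit is invariant under a base change $t=t_1^e$ \cite[\S4.1]{AM}. For suitable $e$, the arc lifts to $q_i=b_it_1^{k_i}(1+O(t_1))$ with $k_i>0$ and $b_i\in\overline K^\times$. The pull-back of the canonical extension has nilpotent residue, so it is again the canonical extension, and $z^s\xi=t^{w\cdot s}(c^s\xi+O(t_1))$. Finally, the Hodge bundles extend to subbundles of the canonical extension, and the limit weight filtration depends on $f$ only through $w\cdot s$.
\end{proof}

\subsection{Series expansions}\label{ss:series}

Let now $M$ be any lattice of rank $n$ with a homomorphism $\deg:M\to\Z$. Let $a_1,\dots,a_m\in M$ be distinct elements of degree $1$ that span $M_\Q$. Write $Av=\sum v_ja_j$, and let $C$ be the cone spanned by the $a_j$, with interior $C^\circ$. Put
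\[
G=\operatorname{Spec}\Q[M],\qquad F=\sum z_jx^{a_j},\qquad U_z=\{F=1\}\subset G .
\]
Since $F$ has degree $1$, we may identify $U_z$ with the complement of $\{F=0\}$ in the torus $G/\Gm$.

The principal $A$-determinant $E_A$ vanishes at $z\in S$ exactly when $F$ is degenerate, that is, when its restriction to some face defines a singular hypersurface of $G$. The normal fan of its Newton polytope is the secondary fan \cite[Chapter 10]{GKZ}. Where $E_A\ne0$, the pairs $(G,U_z)$ form a locally trivial family with cohomology in degree $n$ only. The resulting variation $\cR=H^n(G,U_z)$ has rank equal to the normalized volume of the convex hull of $A$, taken with respect to $M$ \cite{Ba,Sti}.

For $u\in M$ of degree $r\ge0$, let $[u]\in\cR$ be the class of $r!\,x^u\,dx/x$. Let $\vartheta$ be the vector field with $\vartheta x^u=(\deg u)x^u$, and let $\Omega$ be the contraction of $dx/x$ with $\vartheta$. Then $d(x^u\Omega)=(\deg u)x^u\,dx/x$. For $r\ge1$, the class $[u]$ is therefore, up to a fixed sign, the coboundary of
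\begin{equation}\label{eq:omega}
\omega_u=(r-1)!\,\frac{x^u\,\Omega}{F^r}\in H^{n-1}(U_z).
\end{equation}

\begin{lemma}\label{lem:gkz}
The classes $[u]$ span $\cR$, and
\[
\nabla_{\theta_j}[u]=-z_j[u+a_j],\qquad \sum_ja_j\otimes\nabla_{\theta_j}[u]=-u\otimes[u].
\]
\end{lemma}

\begin{proof}
Since $G$ is affine and $\dim U_z=n-1$, the forms $x^udx/x$ with $u\in M$ span $\cR$. Let $\delta$ be a relative cycle and $r=\deg u$. If $r<0$, then $\int_\delta x^udx/x=r^{-1}\int_{\partial\delta}x^uF^{-r}\Omega$. This is zero, because the last integrand is a closed form on $G$.

When $z_j$ varies, we can move $\partial\delta$ with velocity $-x^{a_j}\vartheta$. Hence
\[
\frac{\partial}{\partial z_j}\int_\delta x^u\frac{dx}x=-\int_{\partial\delta}x^{u+a_j}\Omega=-(r+1)\int_\delta x^{u+a_j}\frac{dx}x .
\]
The second identity is the infinitesimal form of equivariance under translations of $G$.
\end{proof}

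Let $\cH\subset\cR$ be spanned by the $[u]$ with $u\in C^\circ$. It is a subconnection by the lemma. Geometrically it is the part of weight $n$, the pure primitive cohomology of the hypersurface with a Tate twist \cite{Ba}.

Assume $w\notin\Sk(A)$. Let $T$ be the corresponding triangulation, viewed as a set of subsets of $\{1,\dots,m\}$. For each maximal simplex $\sigma$ there is a linear form $\phi$ on $M$ such that $w^\sigma_j=w_j-\phi(a_j)$ is zero for $j\in\sigma$ and positive otherwise. Put
\[
\Bx(T)=\{\gamma\in[0,1)^m: A\gamma\in M,\ \supp\gamma\in T\}\subset N_T^{-1}\Z^m .
\]

\begin{definition}
Let $\gamma\in\Bx(T)$. For $\tau$ disjoint from $\supp\gamma$, put $s_\tau=\prod_{j\in\tau}s_j$. Let $R_\gamma$ be the quotient of $\Q[s_1,\dots,s_m]$ by the $n$ coordinates of $As$ and by the $s_\tau$ with $\tau\cup\supp\gamma\notin T$. Let $I_\gamma\subset R_\gamma$ be the ideal generated by the $s_\tau$ for which the $a_j$, $j\in\tau\cup\supp\gamma$, do not lie in a common proper face of $C$.
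\end{definition}

Taking degrees shows that $|\gamma|\in\Z$ and that $|s|=0$ in $R_\gamma$.

\begin{lemma}\label{lem:ring}
We have $\sum_\gamma\dim R_\gamma=\operatorname{rank}\cR$. Every monomial of degree $n-1$ annihilates $I_\gamma$.
\end{lemma}

\begin{proof}
Eliminate the $s_j$ with $j\in\supp\gamma$ by the linear relations. Then $R_\gamma$ becomes the face ring of the link of $\supp\gamma$ modulo a linear system of parameters. The link is Cohen--Macaulay, since $T$ triangulates a ball. So the Hilbert function of $R_\gamma$ is the $h$-vector of the link \cite[Chapters II, III]{Sta}. In particular, $\dim R_\gamma$ is the number of maximal simplices containing $\supp\gamma$. A maximal simplex $\sigma$ supports $[M:\sum_{j\in\sigma}\Z a_j]$ elements of $\Bx(T)$, and this index is its volume. This proves the first claim.

If $\gamma\ne0$, its support has at least two elements, so $R_\gamma$ vanishes in degrees above $n-2$. For a ball $h_n=0$, so $R_0$ vanishes in degrees above $n-1$, and $I_0$ lies in positive degrees.
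\end{proof}

Apply \S\ref{ss:cone} to $\cV=\cR$ and $D=E_A$. The next result is a form of the cohomology-valued Gamma series of Stienstra \cite{Sti} and Borisov--Horja \cite{BH}. We include a short proof.

\begin{proposition}\label{prop:dR}
\begin{enumerate}
\item[\rm(1)] We have $V=\bigoplus_{\gamma\in\Bx(T)}V_\gamma$, where $V_\gamma$ is a free $R_\gamma$-module with one generator $\bar e_\gamma$. The expansion of $[u]$ is
\begin{equation}\label{eq:exp}
[u]=\sum_{Av=u}z^{-v}\bar e_v,\qquad \bar e_v=(\gamma+s)_{v-\gamma}\,\bar e_\gamma\quad(\gamma=\{v\}),
\end{equation}
with $\bar e_\gamma=0$ for $\gamma\notin\Bx(T)$.
\item[\rm(2)] The limit of $\cH$ is $H=\bigoplus I_\gamma\bar e_\gamma$. It is spanned by the $\bar e_v$ with $v\ge0$ and $Av\in M\cap C^\circ$.
\item[\rm(3)] If $v\ge0$ and $Av\in M$, then $e_v:=z^v[Av]$ equals $\bar e_v$ plus terms of positive weight.
\end{enumerate}
\end{proposition}

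\begin{proof}
(1) By Lemma \ref{lem:gkz}, the coefficient of $z^{-v}$ in $[u]$ is killed by the coordinates of $Av-u+As$. As the $s_j$ are nilpotent, it vanishes unless $Av=u$. In that case we call it $\bar e_v$; it is killed by $As$. The same lemma gives $\bar e_{v+\one_j}=(v_j+s_j)\bar e_v$, and shows that the $\bar e_v$ span $V$.

Let $\gamma=\{v\}$. Apply the recursion from $v$, and from $\gamma$, up to their coordinatewise maximum. The factors met on the way from $v$ are invertible. This gives the formula for $\bar e_v$ in \eqref{eq:exp}. In particular
\begin{equation}\label{eq:unit}
\bar e_v=(\text{unit})\cdot s_{\tau(v)}\,\bar e_\gamma,\qquad \tau(v)=\{j:v_j\in\Z_{>0}\}.
\end{equation}

Suppose that $\tau$ is disjoint from $\supp\gamma$ and that $\tau'=\tau\cup\supp\gamma$ is not in $T$. Write $A\one_{\tau'}=A\nu$, with $\nu\ge0$ supported on a maximal simplex $\sigma$. Let $l\in\Z^m$ be a positive multiple of $\one_{\tau'}-\nu$. Then $Al=0$, $l_j\le0$ for $j\notin\tau'$, and $w\cdot l=w^\sigma\cdot l>0$. The weights in $[A\gamma]$ are bounded below, so $\bar e_{\gamma+kl}=0$ for large $k$. Since $\tau(\gamma+kl)\subset\tau$, we get $s_\tau\bar e_\gamma=0$. For $\tau=\emptyset$ this says that $\bar e_\gamma=0$ outside $\Bx(T)$. Thus $\bigoplus R_\gamma$ maps onto $V$, and the map is bijective by Lemma \ref{lem:ring}.

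(2) The limit of $\cH$ is spanned by the $\bar e_v$ with $Av\in C^\circ$. For such $v$, the $a_j$ with $v_j>0$ do not lie in a proper face, so $\bar e_v\in I_\gamma\bar e_\gamma$ by \eqref{eq:unit}. Conversely, let $s_\tau$ be one of the generators of $I_\gamma$. Every $v\in\gamma+\one_\tau+\Z_{\ge0}^m$ has $Av\in C^\circ$, and these $\bar e_v$ span $s_\tau R_\gamma\bar e_\gamma$.

(3) Let $Av'=Av$ and $\bar e_{v'}\ne0$. By \eqref{eq:unit} there is a maximal simplex $\sigma$ outside which $v'_j\le0$. Then $w\cdot(v-v')=w^\sigma\cdot(v-v')\ge0$. Equality forces both vectors to be supported on $\sigma$, and hence $v=v'$.
\end{proof}

\subsection{Projective hypersurfaces}\label{ss:proj}

Return to the lattice $M$ of the introduction, with $\deg u=|u|/d$. Then $G/\Gm$ is the torus of $\PP^{n-1}$. Following \cite{AM}, we call $F$ a \emph{Fermat deformation} if it contains all the monomials $x_i^d$. In general, let $A'$ be obtained from $A$ by adjoining the exponents of the missing ones.

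\begin{lemma}\label{lem:proj}
\begin{enumerate}
\item[\rm(1)] For a Fermat deformation and $z\in S$ with $E_A(z)\neq0$, the hypersurface $X_z$ is smooth, and $H^{n-2}(X_z)_{\rm prim}(-1)=H^{n-1}(\PP^{n-1}\setminus X_z)$ maps isomorphically onto $\cH_z$.
\item[\rm(2)] Any $w\notin\Sk(A)$ extends to some $w'\notin\Sk(A')$ whose new coordinates are arbitrarily large integers.
\item[\rm(3)] $\Trop(\Disc_A)\subset\Sk(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A singular point of $X_z$ would be a singular point of the face polynomial in its non-zero coordinates. The forms \eqref{eq:omega} with $u\in C^\circ$ span $H^{n-1}(\PP^{n-1}\setminus X_z)$, so this space maps onto $\cH_z$. Apply Proposition \ref{prop:dR} to the triangulation with a single maximal simplex. There $R_\gamma=\Q$, and $I_\gamma\neq0$ exactly when $\supp\gamma$ is the whole simplex. So $\cH$ has rank $\#\{u\in M:0<u_i<d\}$, which is the primitive Betti number.

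(2) This is \cite[Lemma 2.3]{AM}. Choose the new coordinates off the finitely many hyperplanes defined by the circuits that contain a new point. A non-simplicial cell would then contain a circuit of old points, and this circuit would lie in a cell for $w$.

(3) By (1), every irreducible factor of $\Disc_{A'}$ is a coordinate or divides $E_{A'}$. For $w'$ as in (2), the initial form of $\Disc_{A'}$ is therefore a monomial. When the new coordinates are large, it is the initial form of $\Disc_A$.
\end{proof}

\begin{example}
Consider $x_1x_2x_3+t\,Q(x)$, where the cubic $Q$ contains the other nine monomials. Each side of the Newton triangle has four points in one cell, so $w\in\Sk(A)$. At the curve $x_1x_2x_3=0$ the discriminant has three smooth branches, one for each node. Its tangent cone is $Q(1,0,0)\,Q(0,1,0)\,Q(0,0,1)=0$, a monomial equation. Hence $w\notin\Trop(\Disc_A)$.
\end{example}

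\section{Periods of the universal family}\label{s:periods}

\subsection{Beta integrals}

Let $N\ge1$, $E=\Q(\mu_N)$ and $\gamma\in\frac1N\Z_{\ge0}^m$. Let $\Lambda$ be a finite-dimensional graded quotient of $\Q[s_1,\dots,s_m]$, and let $\Lambda_B\subset\Lambda_\C$ be the $E$-algebra generated by the $2\pi is_j$. Put $\alpha=\gamma+s$. On $\Gm^m$, with coordinates $y$, consider the local system $\cL_\gamma=\Lambda_B\,y^{-\alpha}$. Up to isomorphism it depends only on $\gamma$ modulo $\Z^m$. We write $y^\alpha\omega$ for the class with coefficients in $\cL_\gamma\otimes_E\C$ defined by a form $\omega$ of top degree; its periods are the integrals of $y^\alpha\omega$. Put
\[
P_m=\{y\in\Gm^m:|y|=1\},\qquad \bB_\gamma=H^m(\Gm^m,P_m;\cL_\gamma).
\]
Here, as always for vectors, $|y|=y_1+\dots+y_m$.

\begin{lemma}\label{lem:beta}
The pair $(\Gm^m,P_m)$ has $\cL_\gamma$-cohomology in degree $m$ only. The module $\bB_\gamma$ is free over $\Lambda_B$, compatibly with change of $\Lambda$, on one generator $\beta$, and
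\begin{equation}\label{eq:beta}
y^\alpha\frac{dy}y=\frac{(2\pi i)^m\,e^{\pi i|\alpha|}}{\Gamma(1+|\alpha|)\prod_j\Gamma(1-\alpha_j)}\;\beta .
\end{equation}
\end{lemma}

\begin{proof}
The topological statement goes back to Hattori \cite{Hat}. Consider
\[
P_m\subset P'=\{\operatorname{Re}|y|>0\}\subset P''=\bigcup_j\{\operatorname{Re}y_j>0\}.
\]
The first inclusion is a homotopy equivalence by scaling. So is the second, because the open sets $P'$ and $P''$ have the same image under $\arg:(\C^\times)^m\to(S^1)^m$, with convex fibres. The pair $((\C^\times)^m,P'')$ is the $m$-th power of $(\C^\times,\{\operatorname{Re}y>0\})\simeq(S^1,\mathrm{pt})$. It thus has a single relative cell, of dimension $m$. Let $\beta$ be dual to this cell.

Let $\delta$ be a compact chain on the universal cover of $(\C^\times)^m$ with boundary over $P'$. Let $J(\delta)$ be the integral of $e^{-|y|}y^\alpha dy/y$ over $\delta+[1,\infty)\cdot\partial\delta$, for $\alpha\in\C^m$. By Stokes' formula it depends only on the relative homology class of $\delta$. The cell is represented by a product of Hankel contours, truncated arbitrarily far out. Its value is therefore $\prod_j2\pi i\,e^{\pi i\alpha_j}/\Gamma(1-\alpha_j)$.

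Now represent the cell by a chain $\delta$ with boundary over $P_m$. For $\operatorname{Re}|\alpha|>0$,
\[
J(\delta)=\lim_{\varepsilon\to0}J(\varepsilon\delta)=\Gamma(|\alpha|)\int_{\partial\delta}y^\alpha\Omega_m=\Gamma(1+|\alpha|)\int_\delta y^\alpha\frac{dy}y,
\]
where $\Omega_m$ is the contraction of $dy/y$ with the Euler field. Analytic continuation in $\alpha$ and Taylor expansion at $\gamma$ give \eqref{eq:beta}.
\end{proof}

\subsection{Cauchy's formula}

We are in the situation of Proposition \ref{prop:dR}, with $N=N_T$. Fix $\gamma\in\Bx(T)$ and take $\Lambda=R_\gamma$. Let $\mathcal U=\{F=1\}\subset S\times G$. The substitution $y_j=z_jx^{a_j}$ gives
\[
(S\times G,\ \mathcal U)\cong(\Gm^m,P_m)\times G .
\]
Since $As=0$ in $R_\gamma$, we have $y^\alpha=z^\alpha x^{A\gamma}$, with $A\gamma\in M$. The pull-backs of $\cL_\gamma$ by $y$ and by $z$ are therefore isomorphic. The K\"unneth formula, restriction to $S^\circ$ and restriction to $S_\kappa$ define a $\Lambda_B$-linear map
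\begin{equation}\label{eq:rho}
\begin{split}
\rho_\gamma:\ \bB_\gamma\otimes H^n(G)&=H^{m+n}(S\times G,\mathcal U;\cL_\gamma)\\
&\longrightarrow H^m(S^\circ,\cR\otimes\cL_\gamma)\longrightarrow H^m(S_\kappa,\cR\otimes\cL_\gamma).
\end{split}
\end{equation}

\begin{theorem}\label{thm:periods}
The map $\rho_\gamma$ is an isomorphism. The Betti $E$-structure of the limit of $f^*\cR$ is
\[
\bigoplus_{\gamma\in\Bx(T)}(2\pi i)^{-n}\,c^s\,\Gamma(1-\gamma-s)\,E[2\pi is_1,\dots,2\pi is_m]\,\bar e_\gamma .
\]
\end{theorem}

\begin{proof}
The sections \eqref{eq:exp} are single-valued on $S_\kappa$. So the loop around $z_j=0$ acts on the horizontal sections $z^sV_\gamma$ by $\exp(2\pi i(\gamma_j+s_j))$. Hence $V_B\otimes E=\bigoplus V_{B,\gamma}$, with $V_{B,\gamma}$ an $E$-structure of $V_\gamma\otimes\C$.

Since $S_\kappa\simeq(S^1)^m$, the target of $\rho_\gamma$ is the module of coinvariants of $\cR\otimes\cL_\gamma$, which is $V_{B,\gamma}$. The projection to the coinvariants sends $\omega\otimes h$ to $z^\gamma h$ times the $V_\gamma$-component of the expansion of $\omega$. A cohomology class is evaluated by applying this projection and integrating over $(S^1)^m$. By \eqref{eq:exp} and Cauchy's formula,
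\[
\rho_\gamma\Bigl(|\gamma|!\;y^\alpha\frac{dy}y\wedge\frac{dx}x\Bigr)
=\pm\int_{(S^1)^m}\ \sum_{Av=A\gamma,\ \{v\}=\gamma}z^{\gamma-v}\bar e_v\,\frac{dz}z=\pm(2\pi i)^m\bar e_\gamma .
\]
Now use \eqref{eq:beta}, in which $|\alpha|=|\gamma|$ is an integer. It follows that $\rho_\gamma$ sends the Betti generator $\beta\otimes(2\pi i)^{-n}dx/x$ to $\pm(2\pi i)^{-n}\Gamma(1-\gamma-s)\bar e_\gamma$. This element generates the free module $V_\gamma\otimes\C$. So $\rho_\gamma$ is bijective, and the element generates $V_{B,\gamma}$ over $\Lambda_B$. Lemma \ref{lem:limit} supplies the factor $c^s$.
\end{proof}

The shape of this formula is familiar from mirror symmetry \cite{Ir,Han}; what we need below is the map $\rho_\gamma$. With $\psi=\Gamma'/\Gamma$, the relation $|s|=0$ gives
\begin{equation}\label{eq:log}
\log\frac{c^s\,\Gamma(1-\gamma-s)}{\Gamma(1-\gamma)}=\sum_j\bigl(\log c_j+\psi(1)-\psi(1-\gamma_j)\bigr)s_j+\sum_{k\ge2}\sum_j\zeta(k,1-\gamma_j)\frac{s_j^k}k .
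\end{equation}

\section{Limit motives of degenerations of hypersurfaces}\label{s:motives}

In this section $K\subset\C$ contains $\mu_{2N}$, and motives have coefficients in $E=\Q(\mu_N)$.

\subsection{Review of limit motives}

We use the perverse Nori motives of \cite{IM}. Their derived categories carry the six operations \cite{IM,Ter} and a constructible t-structure, and the Betti, $\ell$-adic and Hodge realizations commute with the operations \cite{Tu}. Over $\operatorname{Spec}K$ the heart is Nori's Tannakian category. A \emph{motivic local system} is an object of the constructible heart whose Betti realization is locally constant. We need the conservativity of the Betti realization, and one consequence of it:
\begin{itemize}
\item[(M1)] A morphism is an isomorphism if its Betti realization is one.
\item[(M2)] On a geometrically connected variety, a motivic local system with trivial monodromy is the pull-back of its $H^0$, and hence of its fibre at any rational point.
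\end{itemize}

Let $\Kum(y)$ be the extension of $\Q$ by $\Q(1)$ on $\Gm$ with period $\log y$, and put $\Log_r=\mathrm{Sym}^r\Kum$. The algebra $\Lambda_B$ underlies a sum of Tate motives, in which $2\pi is_j$ spans a quotient of $E(1)$. Likewise $\cL_\gamma$ underlies a motivic local system of invertible $\Lambda$-modules, trivialized at $y=1$. It is the product of an eigenspace of the covering $y\mapsto y^N$ and a quotient of $\bigotimes_j\Log_r(y_j)$. By (M2),
\begin{equation}\label{eq:mult}
\cL_\gamma(yy')\cong\cL_\gamma(y)\otimes_\Lambda\cL_\gamma(y').
\end{equation}
For the same reason, all our identifications between pull-backs of these systems by homomorphisms of tori are motivic. In particular $\bB_\gamma$ is a motive, the \emph{Beta motive}.

Let $\cV$ be a motivic local system on a punctured Zariski neighbourhood of $t=0$ in $\mathbb A^1_K$. Choose $t=t_1^e$ so that its monodromy becomes unipotent. Its limit is given by Beilinson's formula for nearby cycles,
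\begin{equation}\label{eq:psi}
\Psi(\cV)=H^0\,i^*j_*\,\mathcal Hom(\Log_r(t_1),\cV),\qquad r\gg0,
\end{equation}
where $i$ and $j$ are the inclusions of the origin and of its complement. The Betti realization of $\Psi(\cV)$ is the nearby fibre, and the Hodge realization is the limiting MHS. By (M1), the functor $\Psi$ is exact and independent of $e$ and $r$, and the maps $\Log_{2r}\to\Log_r^{\otimes2}$ make it a tensor functor.

The \emph{limit motive} of $X_f$ is $\Psi$ applied to $H^{n-2}$ of the family defined by $(c_jt^{w_j})_j$. By Lemma \ref{lem:limit}, it realizes to the limiting MHS of $X_f$. When the $f_j$ are rational functions, the next lemma shows that we may equally use $f$ itself.

\begin{lemma}\label{lem:cone}
In the situation of \S\ref{ss:cone}, let $\cV$ be motivic and $f_j\in K(t)$. Then $H^m(S_\kappa,\cV\otimes\cL_\gamma)$ is a motive, and the restriction map from $H^m(S^\circ,\cV\otimes\cL_\gamma)$ is a morphism of motives. The projection to the coinvariants defines a morphism
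\begin{equation}\label{eq:proj}
\Psi(f^*\cV)\longrightarrow H^m(S_\kappa,\cV\otimes\cL_\gamma)(m)\otimes_\Lambda\cL_\gamma(c)^{-1}.
\end{equation}
If the eigenvalues of $\pi_1(S_\kappa)$ on $\cV$ lie in $\mu_N$, then $\Psi(f^*\cV)$ depends only on $\kappa$ and $c$.
\end{lemma}

\begin{proof}
Let $\overline S$ be the affine toric variety of $\kappa$. Let $i_o$ be the inclusion of its fixed point $o$, and $j$ that of $S^\circ$. The sets $S_\kappa$ are the traces on $S^\circ$ of a basis of neighbourhoods of $o$. So for a motivic local system $\cW$, the motive $H^k(i_o^*j_*\cW)$ realizes to $H^k(S_\kappa,\cW)$. Restriction maps and cup products are motivic.

The arc $f$ extends to $\overline S$ with $f(0)=o$. Base change gives a morphism
\[
H^0(S_\kappa,\cW^\vee)\longrightarrow H^0i^*j_*f^*\cW^\vee\longrightarrow\Psi(f^*\cW)^\vee,
\]
which realizes to the inclusion of the $\pi_1(S_\kappa)$-invariants. The pairing
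\[
H^0(S_\kappa,\cW^\vee)\otimes H^m(S_\kappa,\cW)\longrightarrow H^m(S_\kappa,E)=H^m(S,E)=E(-m)
\]
is perfect, by Poincar\'e duality on $(S^1)^m$. Dualizing, we obtain the projection to the coinvariants as a morphism $\Psi(f^*\cW)\to H^m(S_\kappa,\cW)(m)$.

Take $\cW=\cV\otimes\cL_\gamma$. By \eqref{eq:mult}, $f^*\cL_\gamma=\cL_\gamma(t^w)\otimes_\Lambda\cL_\gamma(t^{-w}f)$. The second factor extends over $t=0$, with fibre $\cL_\gamma(c)$. If $N\mid e$, the first factor is generated over $\Lambda$ by the image of a morphism from $\Log_r(t_1)$, so its limit is $\Lambda$. Thus $\Psi(f^*\cW)=\Psi(f^*\cV)\otimes\cL_\gamma(c)$. The projection is $\Lambda$-linear, so it yields \eqref{eq:proj}.

For the last claim take $\Lambda=\Q[s]/(s)^r$ with $r\gg0$. Then \eqref{eq:proj} realizes to the projection onto a generalized eigenspace of the monodromy. By (M1), the sum of these maps over $\gamma\in(\frac1N\Z/\Z)^m$ is an isomorphism. Its target depends only on $\kappa$ and $c$.
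\end{proof}

\subsection{Beta motives and Hurwitz motives}\label{ss:beta}

Let $\cG$ be the motivic Galois group of $K$, and let $\cG'$ be the kernel of its action on $\Q(1)$, so that $\cG/\cG'=\Gm$. An element $g\in\cG'(\C)$ acts $\Lambda$-linearly on $\bB_\gamma\otimes\C$. By Lemma \ref{lem:beta} it acts, for all $\Lambda$ at once, as multiplication by a series
\[
b_g(\alpha_1,\dots,\alpha_m)\in\C[\![s]\!]^\times,\qquad\alpha=\gamma+s .
\]
We regard $b_g$ as a function on the formal neighbourhoods of the points of $(\frac1N\Z/\Z)^m$. It is symmetric, because permutations of coordinates induce isomorphisms of Beta motives. For $a\in\frac1N\Z/\Z$ and one variable $s$, define
\[
\psi_g(a+s)=-\frac{\partial}{\partial\varepsilon}\log b_g(a+s,\varepsilon)\Big|_{\varepsilon=0}=\sum_{k\ge1}\zeta_g(k,a)\,s^{k-1}.
\]

\begin{proposition}\label{prop:cocycle}
For $m\ge3$,
\begin{equation}\label{eq:fact}
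b_g(\alpha_1,\dots,\alpha_m)=b_g(\alpha_1,\alpha_2)\,b_g(\alpha_1+\alpha_2,\alpha_3,\dots,\alpha_m).
\end{equation}
Moreover $b_g(\alpha_1,0)=1$ and $\zeta_g(1,0)=0$. For $m\geq 2$, modulo $|s|$, we have
\begin{equation}\label{eq:bg}
b_g(\gamma+s)=b_g(\gamma)\exp\Bigl(\sum_{k\ge1}\sum_j\zeta_g(k,\gamma_j)\frac{s_j^k}k\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Pass to the limit over $\Lambda$, and then to the fraction field of $\C[\![s]\!]$. Over this field the cohomology of $\Gm^m$ vanishes. So $P_m$ has cohomology only in degree $m-1$, where it is a line on which $g$ acts by $b_g(\alpha)$. The class of $y^\alpha\Omega_m$ spans this line, since its coboundary $\pm|\alpha|\,y^\alpha dy/y$ is non-zero by \eqref{eq:beta}. Consider the open embedding
\[
P_2\times P_{m-1}\to P_m,\qquad\bigl((u_1,u_2),(y',y_3,\dots,y_m)\bigr)\mapsto(u_1y',u_2y',y_3,\dots,y_m).
\]
It pulls $y^\alpha\Omega_m$ back, up to sign, to the product of the corresponding forms for $(\alpha_1,\alpha_2)$ and $(\alpha_1+\alpha_2,\alpha_3,\dots,\alpha_m)$. By the K\"unneth formula it induces a non-zero $g$-equivariant map of lines. This proves \eqref{eq:fact}.

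Now compute $b_g(\alpha_1,\dots,\alpha_m,\varepsilon)$ in two ways, using \eqref{eq:fact} and symmetry:
\begin{equation}\label{eq:two}
b_g(\alpha)\,b_g(|\alpha|,\varepsilon)=b_g(\alpha_j,\varepsilon)\,b_g(\alpha+\varepsilon\one_j).
\end{equation}
For $m=j=2$ and $\alpha_2=\varepsilon=0$, this gives $b_g(\alpha_1,0)=b_g(0,0)$. The latter is $1$, since $H^2(\Gm^2,P_2;E)=H^2(\Gm^2,E)=E(-2)$. By symmetry $b_g(0,\varepsilon)=1$, so $\zeta_g(1,0)=0$. The logarithmic derivative of \eqref{eq:two} at $\varepsilon=0$ reads
\[
\partial_j\log b_g(\alpha)=\psi_g(\alpha_j)-\psi_g(|\alpha|).
\]
Integrating within the hyperplane $|s|=0$ gives \eqref{eq:bg}.
\end{proof}

We identify the motives behind the terms of \eqref{eq:bg}. For $(a,b)\ne(0,0)$, the motive $\bB_{(a,b)}/(s_1,s_2)$ is an eigenspace in $H^1$ of the curve $x^N+y^N=1$, $xy\ne0$. The pairs with $a,b,a+b\neq0$ give exactly the eigenspaces of the complete Fermat curve. The others give $E(-1)$, because the missing points are $K$-rational. By \eqref{eq:fact}, we conclude:
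\begin{equation}\label{eq:fermat}
\text{if $g$ fixes $H^1$ of the Fermat curve of degree $N$, then $b_g(\gamma)=1$ for all $\gamma$.}
\end{equation}

Next let $Y=\bB_{(a,0)}/(s_1^k,s_2^2)$. The element $g$ acts on $Y$ by $1-s_2\psi_g(a+s_1)$, and so acts trivially on $s_2Y$ and on $Y/s_2Y$. These are therefore representations of $\cG/\cG'=\Gm$, that is, sums of Tate motives. Choose a homogeneous generator $\bar\beta$ of $Y/s_2Y$. Then the lines through $s_2s_1^l\bar\beta$, $0\le l<k$, are submotives with sum $s_2Y$.

\begin{definition}
Take the inverse image of $E\bar\beta$ in $Y$, and divide it by the lines through $s_2s_1^l\bar\beta$ with $l<k-1$. The \emph{Hurwitz motive} $\bZ_k(a)$ is the Tate twist of the result that is an extension of $E$ by $E(k)$.
\end{definition}

By construction, $g\in\cG'(\C)$ acts trivially on $\bZ_k(a)$ if and only if $\zeta_g(k,a)=0$. To explain the name, apply the definition of $\zeta_g(k,a)$ to the period \eqref{eq:beta} in place of $b_g$. For $k\geq2$ the result is $(-1)^k\zeta(k,1+a)$.

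\subsection{Main Theorem}

Suppose that $K$ contains the $c_j^{1/N}$. Then $g\in\cG'(\C)$ acts on $\cL_\gamma(c)^{-1}$ by $\exp(\sum_j\ell_g(c_j)s_j)$, where $\ell_g(c_j)$ is the suitably normalized off-diagonal entry of $g$ on $\Kum(c_j)$.

\begin{theorem}\label{thm:main}
Let $(M,A)$ be as in \S\ref{ss:series} and $f_j\in K(t)$. Suppose $w\notin\Sk(A)$, with triangulation $T$, and let $N=N_T$. Then there is an isomorphism of motives
\[
\Psi(f^*\cR)\ \cong\bigoplus_{\gamma\in\Bx(T)}\bB_\gamma\otimes_{R_\gamma}\cL_\gamma(c)^{-1}\,(m-n),
\]
in which the summand for $\gamma$ is formed with $\Lambda=R_\gamma$. The ideals $I_\gamma$ cut out the limit of $\cH$. An element $g\in\cG'(\C)$ acts on the summand for $\gamma$ as multiplication by
\begin{equation}\label{eq:action}
b_g(\gamma)\exp\Bigl(\sum_j\ell_g(c_j)s_j+\sum_{k\ge1}\sum_j\zeta_g(k,\gamma_j)\frac{s_j^k}k\Bigr).
\end{equation}
\end{theorem}

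\begin{proof}
All the arrows in \eqref{eq:rho} are morphisms of motives, by (M2) and Lemma \ref{lem:cone}. By Theorem \ref{thm:periods} and (M1), $\rho_\gamma$ is an isomorphism
\[
\bB_\gamma(-n)\cong H^m(S_\kappa,\cR\otimes\cL_\gamma).
\]
The map \eqref{eq:proj} for $\Lambda=R_\gamma$ realizes to the projection of $V$ onto $V_\gamma$. By Proposition \ref{prop:dR} and (M1), the sum of these maps is an isomorphism, and it carries the limit of $\cH$ to the stated submotive. Formula \eqref{eq:action} follows from \eqref{eq:bg}, since $|s|=0$ in $R_\gamma$.
\end{proof}

Note that the morphism to the summand for $\gamma$, and formula \eqref{eq:action} for that summand, use $N$ only as a denominator of $\gamma$.

\subsection{Proof of Theorem \ref{thm:intro}}

The non-primitive cohomology is a Tate motive, so we consider the primitive part. By Lemma \ref{lem:limit} we may take $f_j=c_jt^{w_j}$. Let $C_T$ be the open secondary cone of $T$.

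\subsubsection{Step 1}
Suppose that $F$ is a Fermat deformation and $w\in C_T$. By Lemma \ref{lem:proj}, we have to describe the limit of $\cH$. By Theorem \ref{thm:main}, $\cG'$ acts on it through the commutative group $\prod_\gamma(R_\gamma\otimes\C)^\times$. By Lemma \ref{lem:ring}, the terms with $k\ge n-1$ in \eqref{eq:action} and \eqref{eq:log} annihilate $I_\gamma$.

Let $g\in\cG(\C)$ act trivially on the generators listed in (1). Then $g\in\cG'(\C)$, and it acts trivially on the limit by \eqref{eq:action} and \eqref{eq:fermat}. Tannakian duality gives (1).

Choose a homogeneous basis of each $I_\gamma$. By Theorem \ref{thm:periods}, the period matrix is, up to powers of $2\pi i$, that of multiplication by $(c^s\Gamma(1-\gamma-s))^{-1}$. We examine its factors using \eqref{eq:log}. Since $|\gamma|\in\Z$, the reflection formula shows that $\Gamma(1-\gamma)^{-1}$ is a product of Beta values, a power of $\pi$ and an algebraic number. Gauss's formula states that
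\[
\psi(l/N)-\psi(1)=\sum_{\eta\in\mu_N\setminus\{1\}}(\eta^{-l}-1)\log(1-\eta),\qquad 1\le l\le N.
\]
Finally, for $k\ge2$ the values $\zeta(k,l/N)$ have the same $\overline\Q$-span as the $L(k,\chi)$ with conductor dividing $N$. This gives (2).

\subsubsection{Step 2}
Let $A$ be arbitrary and $w\in C_T$. Consider $F+t^b\sum\varepsilon_ix_i^d$ at $z=f(t)$, the sum running over the missing monomials. For large $b$, its discriminant is a power of $t$ times a polynomial in $(t,\varepsilon)$ that does not vanish on $t=0$. After a base change $t=t_1^e$, the limit along any section $\varepsilon(t)$ with $\varepsilon(0)=0$ is the fibre at the origin of one canonical extension. The limit motives also agree. Indeed, form \eqref{eq:psi} on the $(t_1,\varepsilon)$-space, with $i$ the inclusion of the origin and $j$ that of $\{t_1\neq0\}$. By (M1), it maps isomorphically to the limit along each section.

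So we may pass to $A'$, with new coefficients $t^{w'_j}$ and $w'$ as in Lemma \ref{lem:proj}(2). Let $T'$ be the triangulation of $w'$. It remains to see that the level does not grow.

The dominant monomial of $\Disc_{A'}$ contains no new variable. Starting from a point of $S_\kappa$, we can therefore shrink the new variables to zero through smooth hypersurfaces. Hence, for $j$ new, the loop around $z_j=0$ acts trivially on $\cH$. It acts on $I_\gamma\bar e_\gamma$ by $\exp(2\pi i(\gamma_j+s_j))$. So $I_\gamma\ne0$ forces $\supp\gamma$ to consist of old indices. A simplex of $T'$ with old vertices is a simplex of $T$, whence $\gamma\in\Bx(T)$. The argument of Step 1 now applies with $N=N_T$. We have also shown that, for the original family, the eigenvalues of $\pi_1(S_\kappa)$ lie in $\mu_N$.

\subsubsection{Step 3}
In general, apply \S\ref{ss:cone} to $D=\Disc_A$ and $\cV=H^{n-2}(X_z)$. Since $w\in\overline{C_T}$, the interior of $\kappa$ contains an integral point $\tilde w$ of $C_T$. By Step 2 for $\tilde w$, the eigenvalues of $\pi_1(S_\kappa)$ lie in $\mu_N$. Lemmas \ref{lem:limit} and \ref{lem:cone} show that $w$ and $\tilde w$ give the same limiting periods and the same limit motive. \qed

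\section{The Dwork family and two variants}\label{s:examples}

We prove Theorem \ref{thm:sharp}. Theorem \ref{thm:intro} gives one inclusion. Let $\mathcal P$ be the field generated over $\overline\Q(\pi)$ by the limiting periods. For a Fermat deformation with $I_\gamma\neq0$, the field $\mathcal P$ contains $\Gamma(1-\gamma)$. It also contains the matrix entries on $I_\gamma$ of each homogeneous part of \eqref{eq:log}. In the last two examples below, we adjoin the monomials $x_i^d$ with large weights as in Lemma \ref{lem:proj}(2). This preserves the simplices already present.

\begin{example}\label{ex:dwork}
Take $c\,x_1\cdots x_n+t\sum x_i^n$, and give the first monomial the index $0$. Then $R_0=\Q[h]/(h^n)$, with $s_0=-nh$ and $s_i=h$, and $I_0=(h)$. Thus $h^k$ is non-zero on $I_0$ for $k\le n-2$. The series \eqref{eq:log} is
\[
-nh\log c+\sum_{k\ge2}\bigl(n+(-n)^k\bigr)\zeta(k)\frac{h^k}k .
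\]
So $\mathcal P$ contains $\log c$ for all $c\in\overline\Q^\times$, and $\zeta(k)$ for $2\le k\le n-2$.
\end{example}

\begin{example}
Take $x_1\cdots x_n\sum x_i^N$, whose exponents form a simplex in $C^\circ$. Every non-zero $\gamma\in(\frac1N\Z\cap[0,1))^n$ with $|\gamma|\in\Z$ lies in $\Bx(T)$, and $I_\gamma=R_\gamma\neq0$. The $\gamma$ with three non-zero entries, together with the reflection formula, show that $\mathcal P$ contains all $\mathrm B(a,b)$.
\end{example}

\begin{example}
Let $N\ge2$, and let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\Z^n$. Take the exponents
\[
a_0=(N+2,\dots,N+2),\qquad a_i=a_0+\epsilon_i-\epsilon_{i+1},\qquad a_n=a_0+N(\epsilon_n-\epsilon_1),
\]
where $i$ runs cyclically through $1,\dots,n-1$. Give $a_0$ the coefficient $1$ and the others the coefficient $t$. The only relation is $a_1+\dots+a_{n-1}=(n-1)a_0$. The link of the edge $\{0,n\}$ is the boundary of the simplex $\{1,\dots,n-1\}$.

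Let $a\in\frac1N\Z\cap(0,1)$, and let $\gamma$ be supported on this edge, with $\gamma_0=a$ and $\gamma_n=1-a$. Then $\gamma\in\Bx(T)$ and $I_\gamma=R_\gamma=\Q[h]/(h^{n-1})$. Here $s_0=(1-n)h$, $s_1=\dots=s_{n-1}=h$, and the other $s_j$ vanish. Hence $\mathcal P$ contains
\[
(1-n)^k\zeta(k,1-a)+(n-1)\zeta(k),\qquad 2\le k\le n-2 .
\]
With Example \ref{ex:dwork}, it contains all $L(k,\chi)$ in this range.
\end{example}

This proves the statement on periods. For motives, let $g\in\cG'(\C)$ act trivially on all these limits, and use \eqref{eq:action} in place of \eqref{eq:log}. The first example gives $\ell_g(c)=0$, and $\zeta_g(k,0)=0$ for $2\le k\le n-2$. The second gives $b_g(a,b)=1$, by \eqref{eq:fact} and $b_g(a+b,-a-b)=1$. Since $\zeta_g(1,0)=0$, the third gives $\zeta_g(k,a)=0$ for $1\le k\le n-2$. So $g$ acts trivially on all the listed generators, and Theorem \ref{thm:sharp} follows. \qed

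\section{The limiting Frobenius}\label{s:padic}

\subsection{Statement}

Let $(M,A)$ be as in \S\ref{ss:series}, let $w\notin\Sk(A)$, and let $p$ be any prime not dividing $N=N_T$. Put $W=W(\overline{\mathbb F}_p)$, and let $f_j\in t^{w_j}W[\![t]\!]^\times$. After replacing $t$ by $t^N$, we fix roots $f_j^{1/N}\in W(\!(t)\!)$. Let $\cO=W[\![t]\!][1/p]$, a principal ideal domain. Let $\cE$ be the fraction field of the $p$-adic completion of $W(\!(t)\!)$, and let $\varphi$ be its Frobenius lift with $\varphi(t)=t^p$.

\begin{lemma}\label{lem:nondeg}
The polynomial $\sum f_jx^{a_j}$ is non-degenerate over $\overline{\mathbb F}_p(\!(t)\!)$, and at every point $t\in\C_p$ of the punctured open unit disc.
\end{lemma}

\begin{proof}
In both cases we have a valued field of residue characteristic $p$ with $\ord f_j=w_j\ord t$ and $\ord t>0$. A singular point of a face polynomial gives a relation $\sum y_ja_j=0$ over that face, where $y_j=f_jx^{a_j}$. The terms of least valuation are indexed by a simplex of $T$. Its vertices are linearly independent in $M/pM$, because $p\nmid N$. This is a contradiction.
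\end{proof}

By the second assertion, $f^*\cH$ is a free $\cO[1/t]$-module with connection. Let $\overline\cH$ be its canonical lattice, the set of sections whose expansions contain no negative power of $t$. It is a free $\cO$-module with $\overline\cH/t\overline\cH=H\otimes W[1/p]$. Call $v\in\frac1N\Z^m_{\ge0}$ \emph{interior} if $Av\in M\cap C^\circ$. By Proposition \ref{prop:dR}, the $e_v$ with $v$ interior lie in $\overline\cH$ and reduce to $\bar e_v$. They generate $\overline\cH$, since they do so modulo $t$ and after inverting $t$.

By the first assertion, over the valuation ring of $\cE$ the variety $U_f$ is the complement of a relative normal crossing divisor in a smooth projective toric scheme. Its de Rham cohomology over $\cE$ is therefore its Monsky--Washnitzer cohomology \cite{BC}, and carries a $\varphi$-linear Frobenius $\Phi$. So does its quotient by the image of $H^{n-1}(G)$, which contains $\overline\cH$. For a Fermat deformation, Lemma \ref{lem:proj} identifies $\Phi$ on $\overline\cH$ with $p$ times the crystalline Frobenius of $H^{n-2}(X_f)_{\rm prim}$.

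Let $\Gamma_p$ be Morita's Gamma function, and put $\lambda_j=\varphi(c_j)/c_j^p\in1+pW$. Locally analytic functions are evaluated on the nilpotent elements $s_j$ by Taylor expansion.

\begin{theorem}\label{thm:padic}
The Frobenius $\Phi$ preserves $\overline\cH$. Let $\Phi_0$ be its reduction modulo $t$. For $\gamma\in\Bx(T)$, $\gamma'=\{p\gamma\}$ and $h\in I_\gamma$, we have
\[
\Phi_0\bigl(h(s)\,\bar e_\gamma\bigr)=(-1)^{|\gamma'|}\,p^{\,n-|\gamma|}\;h(s/p)\;\frac{\lambda^{-s/p}}{\prod_j\Gamma_p(\gamma'_j+s_j)}\;\bar e_{\gamma'}.
\]
\end{theorem}

Here $R_{\gamma'}=R_\gamma$ and $I_{\gamma'}=I_\gamma$, since the supports agree. By Lemma \ref{lem:ring}, only the derivatives of $\log\Gamma_p$ of order $k\le n-2$ contribute. For $k\ge2$, their values at these rational points are linear combinations of the $p$-adic $L$-values $L_p(k,\chi\omega^{1-k})$, with $\omega$ the Teichm\"uller character; see \cite[\S2]{AH}. For the simplicial and hyperoctahedral families, $\prod_j\Gamma_p(s_j)$ specializes to the series found in \cite{BV}.

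\subsection{A $p$-adic Beta integral}

Fix $r\ge1$ and put $Q=\sum_j\lambda_jy_j^p-|y|^p\in pW[y]$. For $\alpha$ with $|\alpha|=pr$, let $\mathbb E_\alpha$ be the linear functional on polynomials with
\[
\mathbb E_\alpha[y^\mu]=\frac{(\alpha)_\mu}{(pr)_{|\mu|}} .
\]
As in \cite{BV}, we find the constants from expansion coefficients.

\begin{lemma}\label{lem:pbeta}
The series $J(\alpha)=\sum_{k\ge0}\binom{-r}k\mathbb E_\alpha[Q^k]$ converges uniformly for $\alpha\in p\Z_p^m+p^2\cO_{\C_p}^m$ with $|\alpha|=pr$. For $\alpha\in p\Z_p^m$ its sum is
\[
J(\alpha)=\lambda^{-\alpha/p}\,\frac{\Gamma_p(pr)}{\prod_j\Gamma_p(\alpha_j)} .
\]
\end{lemma}

\begin{proof}
On this domain $\ord_p(\alpha_j)_{\mu_j}\ge\lfloor\mu_j/p\rfloor+\lfloor\mu_j/p^2\rfloor$. Also $\ord_p(pr)_{pk}\le p(r+k)/(p-1)$. Since $Q^k$ is homogeneous of degree $pk$ and divisible by $p^k$, the $k$-th term has valuation at least
\[
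2k+\frac kp-\frac{pk}{p-1}-O(1)\ \ge\ \frac k2-O(1).
\]
This proves uniform convergence. It now suffices to check the formula on the dense set of points $\alpha=p(r+|\nu|,-\nu_2,\dots,-\nu_m)$ with $\nu\in\Z_{\ge0}^{m-1}$.

Set $y_1=1$, and let $\langle\,\cdot\,\rangle$ denote the coefficient of $y^{p\nu}$ in a power series in $y_2,\dots,y_m$. The multinomial expansion gives
\[
\bigl\langle y^\mu\,|y|^{-pr-|\mu|}\bigr\rangle=\mathbb E_\alpha[y^\mu]\,\bigl\langle|y|^{-pr}\bigr\rangle .
\]
The series $\sum_k\binom{-r}kQ^k|y|^{-pr-pk}$ converges in $W[\![y_2,\dots,y_m]\!]$ to $(\sum\lambda_jy_j^p)^{-r}$. Hence
\[
J(\alpha)=\frac{\langle(\sum\lambda_jy_j^p)^{-r}\rangle}{\langle|y|^{-pr}\rangle}
=\lambda^{-\alpha/p}(-1)^{(p-1)|\nu|}\,\frac{(pr-1)!}{(r-1)!}\,\frac{(r+|\nu|-1)!}{(pr+p|\nu|-1)!}\prod_{j\ge2}\frac{(p\nu_j)!}{\nu_j!}.
\]
The claim follows from the identities
\begin{equation}\label{eq:morita}
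\frac{(pa-1)!}{(a-1)!}=(-1)^{pa}p^{a-1}\Gamma_p(pa),\qquad\frac{(pb)!}{b!}=\frac{(-p)^b}{\Gamma_p(-pb)},
\end{equation}
which hold for integers $a\ge1$ and $b\ge0$ by the definition of $\Gamma_p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:padic}}

Let $v$ be interior and $r=|v|$. With $y^v=f^vx^{Av}$, the class $e_v$ is represented by $(r-1)!\,y^v|y|^{-r}\Omega$. Lift Frobenius to the weak completion of $U_f\subset G/\Gm$ by $x^u\mapsto x^{pu}$. Put $\tilde\lambda_j=\varphi(f_j)/f_j^p\in1+pW[\![t]\!]$, and define $\tilde Q$ like $Q$, with $\tilde\lambda$ in place of $\lambda$. Then $\Phi(e_v)$ is represented by the overconvergent series
\[
p^{n-1}(r-1)!\;\tilde\lambda^v\sum_{k\ge0}\binom{-r}k\frac{y^{pv}\,\tilde Q^k\,\Omega}{|y|^{p(r+k)}} .
\]
The cohomology is finite-dimensional, so the projection from overconvergent forms to cohomology is continuous, by the open mapping theorem. We may therefore take classes term by term.

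Each term is an $\cO$-linear combination of the classes $e_{pv+\mu}$ with $\mu\in\Z^m_{\ge0}$, and so lies in $\overline\cH$. The subring $\cO$ is closed in $\cE$, and evaluation at $t=0$ is continuous on it. Hence $\Phi(e_v)\in\overline\cH$, and we may also reduce modulo $t$ term by term. By Proposition \ref{prop:dR}, the form $y^{pv+\mu}|y|^{-pr-|\mu|}\Omega$ reduces to $\mathbb E_{pv+s}[y^\mu]\,\bar e_{pv}/(pr-1)!$.

The series of Lemma \ref{lem:pbeta} converges uniformly on polydiscs, so its Taylor expansion at $pv$ can be taken termwise. Using \eqref{eq:morita}, we obtain
\begin{equation}\label{eq:phi}
\Phi_0(\bar e_v)=p^{n-1}\frac{(r-1)!}{(pr-1)!}\,\lambda^vJ(pv+s)\,\bar e_{pv}
=\frac{(-1)^{pr}\,p^{n-r}\,\lambda^{-s/p}}{\prod_j\Gamma_p(pv_j+s_j)}\;\bar e_{pv}.
\end{equation}

Let $\gamma=\{v\}$, so that $\bar e_{pv}=(\gamma'+s)_{pv-\gamma'}\,\bar e_{\gamma'}$. In this product, the factors whose constant term lies in $p\Z_p$ are $p(\gamma_j+l)+s_j$ for $0\le l<v_j-\gamma_j$. The functional equation of $\Gamma_p$ therefore gives
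\[
(\gamma'+s)_{pv-\gamma'}=(-1)^{pr-|\gamma'|}\,p^{r-|\gamma|}\,(\gamma+s/p)_{v-\gamma}\prod_j\frac{\Gamma_p(pv_j+s_j)}{\Gamma_p(\gamma'_j+s_j)} .
\]
Substituting this in \eqref{eq:phi} proves the theorem for $h=(\gamma+s)_{v-\gamma}$. These elements span $I_\gamma$, by Proposition \ref{prop:dR}(2). \qed

\begin{thebibliography}{99}\small
\bibitem{AGIS} M. Abouzaid, S. Ganatra, H. Iritani and N. Sheridan, \emph{The Gamma and Strominger--Yau--Zaslow conjectures: a tropical approach to periods}, Geom. Topol. 24 (2020).
\bibitem{An} G. Anderson, \emph{The hyperadelic gamma function}, Invent. Math. 95 (1989).
\bibitem{AH} M. Asakura and K. Hagihara, \emph{Frobenius structure on hypergeometric equations, $p$-adic polygamma values and $p$-adic $L$-values}, arXiv:2307.08940.
\bibitem{AM} M. Asakura and S.-J. Matsubara-Heo, \emph{Periods of limiting mixed Hodge structures of projective hypersurfaces}, arXiv:2603.20715.
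\bibitem{Ay} J. Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique II}, Ast\'erisque 315 (2007).
\bibitem{BPS} S. Bai, D. Pomerleano and P. Seidel, \emph{$P$-adic Gamma classes and overconvergent Frobenius structures for quantum connections}, arXiv:2509.26295.
\bibitem{BC} F. Baldassarri and B. Chiarellotto, \emph{Algebraic versus rigid cohomology with logarithmic coefficients}, in Barsotti Symposium in Algebraic Geometry, Academic Press, 1994.
\bibitem{Ba} V. Batyrev, \emph{Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori}, Duke Math. J. 69 (1993).
\bibitem{BV} F. Beukers and M. Vlasenko, \emph{Frobenius structure and $p$-adic zeta values}, arXiv:2302.09603.
\bibitem{BlV} S. Bloch and M. Vlasenko, \emph{Gamma functions, monodromy and Frobenius constants}, Commun. Number Theory Phys. 15 (2021).
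\bibitem{BH} L. Borisov and R. P. Horja, \emph{On the better behaved version of the GKZ hypergeometric system}, Math. Ann. 357 (2013).
\bibitem{BD} F. Brown and C. Dupont, \emph{Lauricella hypergeometric functions, unipotent fundamental groups of the punctured Riemann sphere, and their motivic coactions}, arXiv:1907.06603.
\bibitem{COS} P. Candelas, X. de la Ossa and D. van Straten, \emph{Local zeta functions from Calabi--Yau differential equations}, arXiv:2104.07816.
\bibitem{GKZ} I. Gelfand, M. Kapranov and A. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.
\bibitem{Han} Z. Han, \emph{Central charges in local mirror symmetry via hypergeometric duality}, preprint (2024).
\bibitem{Hat} A. Hattori, \emph{Topology of $\C^n$ minus a finite number of affine hyperplanes in general position}, J. Fac. Sci. Univ. Tokyo 22 (1975).
\bibitem{Ih} Y. Ihara, \emph{Profinite braid groups, Galois representations and complex multiplications}, Ann. of Math. 123 (1986).
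\bibitem{Ir} H. Iritani, \emph{Quantum cohomology and periods}, Ann. Inst. Fourier 61 (2011).
\bibitem{IM} F. Ivorra and S. Morel, \emph{The four operations on perverse motives}, arXiv:1901.02096.
\bibitem{Ke} K. Kedlaya, \emph{Frobenius structures on hypergeometric equations}, arXiv:1912.13073.
\bibitem{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).
\bibitem{Sh} I. Shapiro, \emph{Frobenius map and the $p$-adic Gamma function}, J. Number Theory 132 (2012).
\bibitem{Sta} R. Stanley, \emph{Combinatorics and Commutative Algebra}, 2nd ed., Birkh\"auser, 1996.
\bibitem{Ste} J. Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. 31 (1976).
\bibitem{Sti} J. Stienstra, \emph{Resonant hypergeometric systems and mirror symmetry}, arXiv:alg-geom/9711002.
\bibitem{Tera} T. Terasoma, \emph{Hodge and Tate conjectures for hypergeometric sheaves}, arXiv:alg-geom/9705023.
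\bibitem{Ter} L. Terenzi, \emph{Tensor structure on perverse Nori motives}, arXiv:2401.13547.
\bibitem{Tu} S. Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, arXiv:2309.11999.
\bibitem{Y1} Y. Yamamoto, \emph{Period integrals of hypersurfaces via tropical geometry}, arXiv:2205.00814.
\bibitem{Y2} Y. Yamamoto, \emph{Lifts of cycles in tropical hypersurfaces and the Gamma conjecture}, arXiv:2602.08666.
\end{thebibliography}

\end{document}
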